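\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\begin{document}

\title{Extending the Exact Rate Memory Tradeoff\\ for Large Caches}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the $(N,K)$ cache network under demands in which every file is requested. Vijith Kumar, Rai and Jacob determined its exact rate memory tradeoff for $M\geq \frac NK(K-2)$ when $2N\leq K+1$, and on part of that range when $2N>K+1$. We extend both results. For $2N\leq K+1$ we determine the tradeoff for $M\geq\frac NK(K-N)$. For $2N>K+1$ we determine it at $M=\frac NK(K-2)$, and within a relative error of $\frac1{N(K-2)}$ on the interval that was left open. These results hold for arbitrary schemes. For linear schemes we close that interval exactly, and we obtain ranges which do not shrink as $K$ grows. With two files and any number of users, we determine the linear tradeoff for all $M\geq\frac34$. With $N$ files and $K\to\infty$, we determine it for all $M\geq\frac N2$, and for every $M$ when $N=2$. We also show that the two file bounds cannot be derived from Shannon type inequalities.
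\end{abstract}

\section{Introduction}

Coded caching lowers the peak load of a network by filling the users' caches in advance, so that one transmission can later serve several users. In the $(N,K)$ cache network of Maddah-Ali and Niesen \cite{MN}, a server holds independent, uniformly distributed files $W_1,\dots,W_N$ of equal size. Each user $U_k$, $1\leq k\leq K$, stores a function $Z_k$ of the files. Once the demand $d=(d_1,\dots,d_K)$ is known, the server broadcasts a function $X_d$ of the files, and $U_k$ recovers $W_{d_k}$ from $Z_k$ and $X_d$.

As in \cite{VRJ,Shao}, we consider the set $\D$ of demands in which every file is requested. We assume $2\leq N\leq K$ and $K\geq3$, and we measure entropies in units of one file. A scheme with memory $M$ and rate $R$ satisfies
\begin{equation}\label{model}
H(Z_k)\leq M,\qquad H(X_d)\leq R,\qquad H(W_{d_k}\mid Z_k,X_d)=0
\end{equation}
for all $k$ and all $d\in\D$. The exact rate memory tradeoff $R^*(M)$ is the lower boundary of the closure of the set of achievable pairs. A scheme is \emph{linear} if the files are vectors over a finite field and all $Z_k$ and $X_d$ are linear maps. Such maps may mix the files arbitrarily. The tradeoff for linear schemes is denoted by $R_L^*(M)$, so $R^*(M)\leq R_L^*(M)$.

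We use three known families of linear schemes.
\begin{itemize}
\item For $0\leq s\leq K$, the scheme of Yu et al. \cite{YMA1} achieves
\begin{equation}\label{yma}
M_s=\frac NK(K-s),\qquad R_s=\sum_{i=1}^N\frac{s(s-1)\cdots(s-i+1)}{K(K-1)\cdots(K-i+1)}
\end{equation}
over any finite field (see \cite{Wan} for odd characteristic). For $s\leq N$ it is the scheme of \cite{MN}, and $R_s=\frac{s}{K+1-s}$.
\item Over a prime field with more than $K$ elements, the scheme of \cite{VRJ} achieves
\begin{equation}\label{vrj}
M_A=N-\frac{NK-1}{K(K-1)},\qquad R_A=\frac1{K-1}.
\end{equation}
\item For $N=2$ and $0\leq t\leq K$, over a large enough field, the scheme of Tian and Chen \cite{TC} achieves
\begin{equation}\label{tc}
\left(\frac{t(t+K-2)}{K(K-1)},\ \frac{2(K-t)}{K}\right).
\end{equation}
\end{itemize}
The first and third families serve all $N^K$ demands. The second serves only $\D$.

Vijith Kumar, Rai and Jacob \cite{VRJ} determined $R^*(M)$ for $M\geq M_A$ when $2N>K+1$ (Case I), and for $M\geq M_2$ when $2N\leq K+1$ (Case II).\footnote{Case II is stated in \cite{VRJ} for $N\leq\lceil\frac{K+1}2\rceil$. For even $K$, the value $N=\frac K2+1$ has to be left to Case I. For instance, in the $(3,4)$ network the Case II formula gives $\frac{37}{108}$ at $M=\frac{25}{12}$, where \eqref{vrj} achieves $\frac13$.} The other closest results concern the worst case over all $N^K$ demands. In that model, Tian \cite{Tian} treated several small networks, as well as $N=2$ with $M\geq M_2$. Yu et al. \cite[Theorem 4]{YMA2} proved that \eqref{yma} is optimal on a range of large caches, which in Case II is $M\geq M_N$. A lower bound for all demands need not hold for $\D$, and in Case I the point \eqref{vrj} does violate the bound of \cite{YMA2}. Linear schemes with three users were studied in \cite{CX,MT}. For fixed $N$, each of the ranges above has length $O(1/K)$.

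\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
Result & Network & Exact tradeoff for & Schemes\\ \hline
\cite{MN} & any & $M\geq M_1$ & all\\ \hline
\cite{VRJ} & Case I & $M\geq M_A$ & all\\
\cite{VRJ} & Case II & $M\geq M_2$ & all\\ \hline
Theorem \ref{T:I} & Case I & $M=M_2$ & all\\
Theorem \ref{T:II} & Case II & $M\geq M_N$ & all\\
Theorem \ref{T:I} & Case I & $M\geq M_2$ & linear\\
Theorem \ref{T:two} & $N=2$, any $K$ & $M\geq\frac34$ & linear\\
Theorem \ref{T:limit} & any $N$, $K\to\infty$ & $M\geq\frac N2$ & linear\\
Theorem \ref{T:twolimit} & $N=2$, $K\to\infty$ & all $M$ & linear\\ \hline
\end{tabular}
\caption{Exact results for the demands in $\D$}\label{tab}
\end{table}

Our contributions, listed in TABLE \ref{tab}, are the following.
\begin{itemize}
\item In Case I we determine $R^*(M_2)$. On $[M_2,M_A]$ we determine $R_L^*$ exactly, and $R^*$ within a relative error of $\frac1{N(K-2)}$.
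\item In Case II we determine $R^*$ for $M\geq M_N$. This step adapts the argument of \cite{YMA2} so that it uses only demands in $\D$.
\item In Case II we go beyond $M_N$ for linear schemes, by means of a rank inequality for chains of subspaces. The matching schemes serve every demand. Hence Theorems \ref{T:two}--\ref{T:twolimit} also hold for the worst case over all demands, where for linear schemes they extend the ranges of \cite{Tian,YMA2}.
\end{itemize}

We write $[n]=\{1,\dots,n\}$ and $W_{>j}=(W_{j+1},\dots,W_N)$. Following \cite{Tian}, we replace a scheme by the concatenation of its $N!K!$ copies with users and files relabelled. This preserves $M$, $R$ and linearity. It also makes every entropy and dimension used below invariant under relabelling. Define
\[
q_j=H(W_j\mid Z_k,W_{>j}),\qquad \delta=R-q_N .
\]
By symmetry and the chain rule, $q_j\leq q_N$ and $q_1+\dots+q_N\geq N-M$. By \eqref{model},
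\begin{equation}\label{delta}
H(X_d\mid Z_k,W_{d_k})=H(X_d\mid Z_k)-H(W_{d_k}\mid Z_k)\leq\delta .
\end{equation}
The next lemma turns bounds on the $q_j$ into bounds on $(M,R)$.

\begin{lemma}\label{L:weights}
Suppose that $\sum_{j<N}c_jq_j\leq b+c\,\delta$, where $c,c_j\geq0$, and put $C=c+\sum_{j<N}c_j$. If $Nc_j\leq C$ for all $j<N$, then $cR+b\geq C(1-\frac MN)$.
\end{lemma}
\begin{proof}
We have
\[
cR+b\geq cq_N+\sum_{j<N}c_jq_j=\frac CN\sum_{j=1}^Nq_j+\sum_{j<N}\Big(\frac CN-c_j\Big)(q_N-q_j)\geq\frac CN(N-M).\qedhere
\]
\end{proof}

For a linear scheme, let $V=V_1\oplus\dots\oplus V_N$ be the space of file contents, and let $\pi_n$ be the projection onto $V_n$. Dimensions are normalised so that $\dim V_n=1$. Put $A_k=\ker Z_k$. For linear maps $X$ and $Y$ we have $H(X\mid Y)=\dim X(\ker Y)$. Decodability says that $A_k\cap\ker X_d\subseteq\ker\pi_{d_k}$. Therefore
\begin{align}
\dim X_d(S)&=\dim\pi_{d_k}(S)+\dim X_d(S\cap\ker\pi_{d_k})&&\text{for }S\subseteq A_k,\label{splitX}\\
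\dim Z_k(S)&=\dim\pi_{d_k}(S)+\dim Z_k(S\cap\ker\pi_{d_k})&&\text{for }S\subseteq\ker X_d,\label{splitZ}
\end{align}
and \eqref{delta} becomes
\begin{equation}\label{deltalin}
\dim X_d(A_k\cap\ker\pi_{d_k})\leq\delta .
\end{equation}

\section{Example Networks}

Two small networks illustrate the results. The first shows how entropy inequalities give a new exact point. The second shows why a different tool is needed to go much further.

\subsection{The $(3,4)$ Cache Network}

The tradeoff of this network was found in \cite{VRJ} for $M\geq\frac{25}{12}$. The following bound is met by the point $(\frac32,\frac23)$ of \eqref{yma}.

\begin{lemma}\label{L:34}
Every scheme for the $(3,4)$ cache network satisfies $2M+3R\geq5$.
\end{lemma}
\begin{proof}
Consider the pairs of broadcasts
\[
P_1=(X_{1332},X_{2331}),\quad P_2=(X_{3132},X_{3231}),\quad P_3=(X_{3312},X_{3321}).
\]
User $U_l$ decodes $W_1$ and $W_2$ from $P_l$, and requests $W_3$ in the other two pairs. Hence
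\begin{align*}
2\geq\sum_{l=1}^3H(P_l\mid P_{<l},W_3)&\overset{(a)}{\geq}\sum_{l=1}^3\big(H(P_{\leq l}\mid Z_l,W_3)-H(P_{<l}\mid Z_l,W_3)\big)\\
&\overset{(b)}{\geq}3(q_1+q_2)-(0+2+4)\delta .
\end{align*}
Here $(a)$ conditions on $Z_l$, and $(b)$ uses \eqref{model} and \eqref{delta}. Lemma \ref{L:weights} now gives $6R+2\geq12-4M$.
\end{proof}

For linear schemes, Section III will give $12M+21R\geq32$. This is the line through $(\frac32,\frac23)$ and $(\frac{25}{12},\frac13)$.

\subsection{The $(2,8)$ Cache Network}

The results of \cite{VRJ,Tian,YMA2} cover $M\geq\frac32$ for this network. Section IV will show that the linear tradeoff continues from $(\frac32,\frac27)$ through the corners $(\frac54,\frac{27}{56})$, $(1,\frac57)$ and $(\frac57,1)$. One of the bounds involved is $13M+14R\geq23$. The pair $(\frac87,\frac47)$ violates it, so by the next lemma it is not a consequence of Shannon type inequalities.

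\begin{lemma}\label{L:shannon}
For $N=2$ and any $K$, some polymatroid satisfies all the entropy constraints of the cache network with $(M,R)=(\frac87,\frac47)$.
\end{lemma}
\begin{proof}
Take elements $w$, $z_k$ for $k\in[K]$, and $g_S$ for $S\subseteq[K]$. For a set $T$ containing exactly $m$ of the $g_S$, put $x=\max(3-m,0)$. Define $f(T)$ as follows.
\begin{itemize}
\item If $T$ contains neither $w$ nor any $z_k$, then $f(T)=\binom{x+1}2+1$.
\item If $T$ omits $w$, contains exactly one $z_k$, and contains no $g_S$ with $k\in S$, then $f(T)=x$.
\item Otherwise $f(T)=0$.
\end{itemize}
The function $f$ is nonincreasing. We check that $f(T)+f(T\cup\{a,b\})\geq f(T\cup\{a\})+f(T\cup\{b\})$, and may assume that both terms on the right are positive. If $a$ and $b$ are both of type $g$, this is convexity in $m$. If their types are $g$ and $z$, then $f(T)-f(T\cup\{g_S\})=x\geq f(T\cup\{z_k\})$. If both are of type $z$, it is $\binom{x+1}2+1\geq2x$. Thus $1-f/7$ is a polymatroid.

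Let $h$ be the direct sum of two copies of it, and put $W_n=w^{(n)}$ and $Z_k=\{z_k^{(1)},z_k^{(2)}\}$. Then $h(Z_k)=\frac87$. For a demand $d$ in which $S$ is the set of users requesting $W_1$, let $P_d=\{g_S^{(1)},g_{[K]\setminus S}^{(2)}\}$. Adjoin the elements $X_d$ one at a time by
\[
h(T\cup\{X_d\})=\min\big\{h(T)+\tfrac47,\ h(T\cup P_d)\big\}.
\]
Each such principal extension is again a polymatroid \cite{Lov}. Since $h(P_d\mid Z_k)=\frac37+\frac17$, the pair $(Z_k,X_d)$ determines $P_d$, and hence $W_{d_k}$.
\end{proof}

\section{Case I: $\frac{K+1}{2}<N\leq K$}

In this section $N\geq3$, and we study the interval $[M_2,M_A]$. Memory sharing between \eqref{yma} with $s=2$ and \eqref{vrj} achieves the rate
\begin{equation}\label{chord}
\ell(M)=\frac{1}{NK-2N+1}\Big(K(N-M)-\frac{2(N-1)}{K-1}\Big)
\end{equation}
on this interval, by a linear scheme.

\subsection{Lower Bound for All Schemes}

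The first lemma holds for all $N\leq K$ and is used again in Section IV. It is a version, for the demands in $\D$, of the argument behind \cite[Theorem 4]{YMA2}. Cyclic shifts of a demand are also used in \cite{VRJ}.

\begin{lemma}\label{L:window}
For $0\leq s\leq N-1$, every scheme satisfies
\[
\sum_{j=1}^s(K-j+1)q_j\leq\binom{s+1}2+\binom{K-s+1}2\delta .
\]
\end{lemma}
\begin{proof}
For $s=0$ this says $\delta\geq0$, so let $s\geq1$. For $0\leq\tau<K$, let $X_\tau$ be the broadcast for the demand $(1,2,\dots,N,N,\dots,N)$ shifted cyclically $\tau$ places to the right. These demands lie in $\D$, and for $\tau<l$ user $U_l$ requests $W_{\min(l-\tau,N)}$. Put
\[
e_j(\tau)=H(X_\tau\mid X_{<\tau},W_{>j}),\qquad\text{so that}\quad\sum_\tau e_j(\tau)\leq j .
\]
Fix a user $U_l$ and let $m=\min(l,s)$. Then
\[
\sum_{j=1}^mq_j\overset{(a)}{\leq}\sum_{\tau=0}^{l-1}H(X_\tau\mid X_{<\tau},Z_l,W_{>m})\overset{(b)}{\leq}(l-m)\delta+\sum_{j=1}^me_j(l-j).
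\]
Step $(a)$ holds because $U_l$ decodes $W_1,\dots,W_m$ from $X_0,\dots,X_{l-1}$. For $(b)$, consider the two kinds of terms. If $\tau<l-m$, then $m=s$ and $U_l$ requests a file of $W_{>s}$, so \eqref{delta} applies. If $\tau=l-j$ with $j\leq m$, then the conditioning variables determine $W_{>j}$, so the term is at most $e_j(\tau)$.

Now sum over $l\in[K]$. For each $j$ the times $l-j$ are distinct, so the terms $e_j$ contribute at most $j$.
\end{proof}

In Case I this lemma gives $q_1$ too much weight for Lemma \ref{L:weights} to apply. To balance the weights, we set one user aside, as in Lemma \ref{L:34}.

\begin{lemma}\label{L:aside}
Every scheme satisfies $(K-1)(q_1+q_2)\leq2+(K-1)(K-2)\delta$.
\end{lemma}
\begin{proof}
For $l<K$, let $P_l$ consist of the broadcasts for two demands. In these, $(U_l,U_K)$ request $(W_1,W_2)$ and $(W_2,W_1)$ respectively. The other $K-2$ users request files of $W_{>2}$ and cover all of them, which is possible because $3\leq N\leq K$. By \eqref{model} and \eqref{delta},
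\[
q_1+q_2\leq H(P_{\leq l}\mid Z_l,W_{>2})\leq2(l-1)\delta+H(P_l\mid P_{<l},W_{>2}).
\]
Sum over $l<K$. The last terms add up to at most $H(W_1,W_2)=2$.
\end{proof}

\begin{theorem}\label{T:Iall}
For $3\leq N\leq K$, every scheme satisfies
\[
(K-1)(K-2)R+2\geq K(K-1)\Big(1-\frac MN\Big).
\]
\end{theorem}
\begin{proof}
Apply Lemma \ref{L:weights} to Lemma \ref{L:aside}. Here $C=K(K-1)\geq N(K-1)=Nc_1=Nc_2$.
\end{proof}

For $N=K=3$ this is the inequality $M+R\geq2$, which appears in \cite{Tian}.

\subsection{Matching Lower Bound for Linear Schemes}

Lemma \ref{L:aside} is tight for the scheme \eqref{yma} with $s=2$, but not for \eqref{vrj}. We obtain a bound which is tight for both by counting linear relations among the subspaces $A_k$.

\begin{lemma}\label{L:relations}
Every linear scheme satisfies $Kq_1+(K-1)q_2\leq2+(K-1)^2\delta$.
\end{lemma}
\begin{proof}
Let $E_k=A_k\cap(V_1\oplus V_2)$. Then $\dim E_k=q_1+q_2$ and $\dim\pi_2(E_k)=q_2$. Define
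\[
\cN=\Big\{u\in E_1\times\dots\times E_K:\ \sum_ku_k=0\Big\},\qquad\cN'=\{u\in\cN:\ \pi_2u_K=0\}.
\]
Counting dimensions gives $\dim\cN'\geq K(q_1+q_2)-2-q_2$. It therefore suffices to prove $\dim\cN'\leq(K-1)^2\delta$.

For $n=1,2$, let $\cN_n$ consist of the $u\in\cN$ with all coordinates in $V_n$. By symmetry, these two spaces have the same dimension $\nu$, and all their coordinate projections have the same dimension $\beta$. Let $D_k=\{u_k:u\in\cN_1\}$.

For $l<K$, choose $d\in\D$ with $d_l=1$, $d_K=2$ and all other entries at least $3$. Let $X_l$ be its broadcast, and put
\[
I_{l,k}=X_l(A_k\cap\ker\pi_{d_k}),\qquad I_l=\sum_{k\neq l}I_{l,k},\qquad o_l=(K-1)\delta-\dim I_l .
\]
By \eqref{deltalin}, the summation map $\bigoplus_{k\neq l}I_{l,k}\to I_l$ has a kernel of dimension at most $o_l$.

\emph{Step 1.} We show that
\begin{equation}\label{step1}
\dim\cN'\leq(K-1)^2\delta-\sum_{l<K}o_l+2\nu-K\beta .
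\end{equation}
Let $C_l=\{\pi_1u_l:u\in\cN'\}$. For $u\in\cN'$ and $k\neq l$ we have $X_lu_k\in I_{l,k}$, so $X_lu_l\in I_l$. By decodability, $\pi_1u_l$ is a linear function of $X_lu_l$. Hence $\dim C_l\leq(K-1)\delta-o_l$. Also $D_l\subseteq C_l$, because $\cN_1\subseteq\cN'$. Consider the map
\[
\cN'\to\bigoplus_{l<K}C_l/D_l,\qquad u\mapsto(\pi_1u_l+D_l)_{l<K}.
\]
If $u$ is in its kernel, then $\pi_1u_l\in A_l$ for $l<K$, and $\pi_1u_K=u_K\in A_K$. So $\pi_1u\in\cN_1$, while $u-\pi_1u$ is an element of $\cN_2$ whose last coordinate is zero. The kernel thus has dimension at most $\nu+(\nu-\beta)$. The target has dimension at most $\sum_{l<K}((K-1)\delta-o_l-\beta)$. Adding the two gives \eqref{step1}.

\emph{Step 2.} We show that $2\nu-K\beta\leq\sum_{l<K}o_l$. Put $S_1=\sum_kD_k$, $S_{l+1}=S_l\cap\ker X_l$ and $r_l=\dim X_l(S_l)$. Define
\[
\Phi_l=\sum_{k\geq l}\dim(D_k\cap S_l)-2\dim S_l .
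\]
The kernel of $\bigoplus_kD_k\to S_1$ is $\cN_1$, so $\dim S_1=K\beta-\nu$ and $\Phi_1=2\nu-K\beta$. Clearly $\Phi_K\leq0$. Moreover,
\[
\Phi_l-\Phi_{l+1}=\dim(D_l\cap S_l)+\sum_{k>l}\dim X_l(D_k\cap S_l)-2r_l .
\]
The first term is at most $r_l$, since $X_l$ is injective on $A_l\cap V_1$. For $k>l$, the space $X_l(D_k\cap S_l)$ lies in both $I_{l,k}$ and $X_l(S_l)$. The summation map on these spaces therefore has rank at most $r_l$ and nullity at most $o_l$, so the second term is at most $r_l+o_l$. Thus $\Phi_l-\Phi_{l+1}\leq o_l$, and summing over $l<K$ proves the claim.

The two steps together give $\dim\cN'\leq(K-1)^2\delta$.
\end{proof}

\begin{theorem}\label{T:Ilin}
In Case I, every linear scheme satisfies $R\geq\ell(M)$.
\end{theorem}
\begin{proof}
Let $\lambda=\frac{2N-1-K}{K-1}\in(0,1]$. Lemma \ref{L:window} with $s=1$ reads $Kq_1\leq1+\binom K2\delta$. Adding $1-\lambda$ times this inequality to $\lambda$ times Lemma \ref{L:relations} gives
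\[
Kq_1+(2N-1-K)q_2\leq\frac{2(N-1)}{K-1}+(NK-2N+1)\delta .
\]
Here $C=NK$, and both coefficients on the left are at most $K$. Lemma \ref{L:weights} gives the result.
\end{proof}

The outcome for Case I is as follows.

\begin{theorem}\label{T:I}
Let $\frac{K+1}2<N\leq K$. Then $R^*(M_2)=\frac2{K-1}$, and for $M_2\leq M\leq M_A$,
\[
\Big(1-\frac1{N(K-2)}\Big)\ell(M)\leq R^*(M)\leq R_L^*(M)=\ell(M).
\]
Together with \cite{VRJ}, this determines $R_L^*(M)$ for all $M\geq\frac NK(K-2)$.
\end{theorem}
\begin{proof}
Theorem \ref{T:Ilin} and \eqref{chord} give $R_L^*=\ell$. The lower bound on $R$ in Theorem \ref{T:Iall} is affine in $M$. It equals $\ell(M_2)=\frac2{K-1}$ at $M_2$, and $(1-\frac1{N(K-2)})\ell(M_A)$ at $M_A$. The remaining assertions follow.
\end{proof}

\section{Case II: $2\leq N\leq\frac{K+1}{2}$}

\subsection{Matching Lower Bound for All Schemes}

\begin{theorem}\label{T:II}
Let $2N\leq K+1$. For $0\leq s\leq N-1$, every scheme satisfies
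\begin{equation}\label{IIbound}
\binom{K-s+1}2R+\binom{s+1}2\geq\binom{K+1}2\Big(1-\frac MN\Big).
\end{equation}
Consequently, for $M\geq\frac NK(K-N)$, the tradeoff $R^*(M)$ is the piecewise linear function through the points $(M_s,\frac s{K+1-s})$, $0\leq s\leq N$.
\end{theorem}
\begin{proof}
Apply Lemma \ref{L:weights} to Lemma \ref{L:window}. Here $C=\binom{K+1}2\geq NK\geq Nc_j$. Both $(M_s,R_s)$ and $(M_{s+1},R_{s+1})$ satisfy \eqref{IIbound} with equality, so memory sharing attains the bound between them.
\end{proof}

\subsection{Linear Schemes with Two Files}

Lemma \ref{L:window} keeps track of one conditional entropy for each of $s$ files, and so it requires $s<N$. For linear schemes we can instead keep a chain of $s$ subspaces inside a single file. The chain is updated by the following rule, which resembles row insertion in a tableau \cite{Sch}.

\begin{lemma}\label{L:update}
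Let $S_1\supseteq\dots\supseteq S_s\supseteq S_{s+1}=0$ be subspaces, and let $G$ be a linear map. Put $S_a'=S_{a+1}+(S_a\cap\ker G)$ for $a\in[s]$. Then $S_1'\supseteq\dots\supseteq S_s'$, and for every subspace $B$,
\begin{align}
\sum_{a=1}^sa\,(\dim S_a-\dim S_a')&=\sum_{a=1}^s\dim G(S_a),\label{up1}\\
\sum_{a=1}^s\big(\dim(B\cap S_a)-\dim(B\cap S_a')\big)&\leq\dim G(B\cap S_1).\label{up2}
\end{align}
\end{lemma}
\begin{proof}
We have $S_a'\supseteq S_{a+1}\supseteq S_{a+1}'$. The space $S_a'$ is the kernel of the surjection $S_a\to G(S_a)/G(S_{a+1})$ induced by $G$. Summation by parts then gives \eqref{up1}. On $B\cap S_a$ this map has rank at most $\dim G(B\cap S_a)-\dim G(B\cap S_{a+1})$. These bounds telescope to \eqref{up2}.
\end{proof}

The next inequality is an analogue of Tur\'an's theorem for ranks. Related rank bounds for complex block matrices are proved by scaling methods in \cite{DGOS}.

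\begin{lemma}\label{L:turan}
Let $B_1,\dots,B_L$ be subspaces of a vector space $E$. Let $G_1,\dots,G_L$ be linear maps on $E$, with $G_j$ injective on $B_j$. For every integer $s\geq0$,
\[
s\sum_{k=1}^L\dim B_k\leq\binom{s+1}2\dim E+\sum_{j<k}\dim G_j(B_k).
\]
\end{lemma}
\begin{proof}
Start with the chain $S_a^{1}=E$, $a\in[s]$. Obtain the chain $S^{j+1}$ from $S^{j}$ by Lemma \ref{L:update} with $G=G_j$. Put
\[
\Phi_j=\sum_{a=1}^s\Big(\sum_{k\geq j}\dim(B_k\cap S_a^j)-a\dim S_a^j\Big).
\]
Then $\Phi_1=s\sum_k\dim B_k-\binom{s+1}2\dim E$ and $\Phi_{L+1}\leq0$. Also
\begin{align*}
\Phi_j-\Phi_{j+1}&\overset{(a)}{\leq}\sum_{a=1}^s\big(\dim(B_j\cap S_a^j)-\dim G_j(S_a^j)\big)+\sum_{k>j}\dim G_j(B_k)\\
&\overset{(b)}{\leq}\sum_{k>j}\dim G_j(B_k),
\end{align*}
where $(a)$ uses \eqref{up1} and \eqref{up2}, and $(b)$ uses the injectivity of $G_j$ on $B_j$. Sum over $j$.
\end{proof}

\begin{theorem}\label{T:two}
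Let $N=2$ and $t=\lfloor K/2\rfloor$, and put $M_T=\frac{t(t+K-2)}{K(K-1)}$, which is less than $\frac34$. For $M\geq M_T$, the tradeoff $R_L^*(M)$ is the piecewise linear function through the points
\[
\Big(M_T,\frac{2(K-t)}K\Big)\quad\text{and}\quad\Big(\frac{2(K-s)}K,\ \frac sK+\frac{s(s-1)}{K(K-1)}\Big),\quad0\leq s\leq\Big\lceil\frac K2\Big\rceil .
\]
\end{theorem}
\begin{proof}
These points are achieved by \eqref{tc} and \eqref{yma}. For the converse, take $E=V_1$ and $B_k=A_k\cap V_1$, so that $\dim B_k=q_1$. Let $G_j$ be the restriction to $V_1$ of the broadcast for the demand in which only $U_j$ requests $W_1$. Then $G_j$ is injective on $B_j$, and $\dim G_j(B_k)\leq\delta$ for $k\neq j$ by \eqref{deltalin}. Lemma \ref{L:turan} gives
\begin{equation}\label{twoq}
sKq_1\leq\binom{s+1}2+\binom K2\delta\qquad\text{for all integers }s\geq0 .
\end{equation}
For $s\leq\frac{K-1}2$, Lemma \ref{L:weights} applies and yields
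\[
R\geq\Big(1+\frac{2s}{K-1}\Big)\Big(1-\frac M2\Big)-\frac{s(s+1)}{K(K-1)} .
\]
This line passes through $(M_s,R_s)$ and $(M_{s+1},R_{s+1})$. The theorem follows for $M\geq M_{\lceil K/2\rceil}$.

Next, average \eqref{twoq} over $s=\lfloor\frac{K-1}2\rfloor$ and $s=\lceil\frac{K-1}2\rceil$. The result is $\binom K2q_1\leq\frac12t(K-t)+\binom K2\delta$. By Lemma \ref{L:weights},
\begin{equation}\label{slopeone}
M+R\geq2-\frac{t(K-t)}{K(K-1)} .
\end{equation}
Equality holds at $(M_T,\frac{2(K-t)}K)$ and at the point with $s=\lceil K/2\rceil$. This settles the remaining segment.
\end{proof}

\subsection{Linear Schemes with Many Users}

With more than two files we apply Lemma \ref{L:update} recursively. For this we need one chain which suits every broadcast. We choose it by maximisation, as in the construction of the Harder--Narasimhan filtration \cite{HN}. For a set $T$ of users and a subspace $S\subseteq V$, write
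\[
u_T(S)=\frac1{|T|}\sum_{k\in T}\dim(A_k\cap S).
\]

\begin{lemma}\label{L:chain}
Let $|T|=L$ and $S\subseteq V$. There are subspaces $S\supseteq S_1\supseteq\dots\supseteq S_L$ such that, for every linear map $X$ on $V$ and every integer $0\leq s\leq L$,
\begin{gather}
\sum_{k\in T}\dim X(A_k\cap S)\geq\sum_{a=1}^L\dim X(S_a),\label{ch1}\\
\sum_{a=1}^L\dim S_a\leq Lu_T(S),\qquad\sum_{a=1}^Lu_T(S_a)\geq2s\,u_T(S)-\frac{s(s+1)}L\dim S .\label{ch2}
\end{gather}
\end{lemma}
\begin{proof}
Put $v_a(P)=Lu_T(P)-a\dim P$. Let $\phi_a$ be the maximum of $v_a$ over subspaces $P\subseteq S$, attained at $S_a$. Since $u_T(P+P')+u_T(P\cap P')\geq u_T(P)+u_T(P')$, we have
\[
v_a(S_a+S_{a+1})+v_{a+1}(S_a\cap S_{a+1})\geq\phi_a+\phi_{a+1}+\dim S_{a+1}-\dim(S_a\cap S_{a+1}).
\]
Maximality forces $S_{a+1}\subseteq S_a$. Apply Lemma \ref{L:update} to $S_1,\dots,S_L$ with $G=X$. By maximality again,
\[
0\leq\sum_{a=1}^L\big(v_a(S_a)-v_a(S_a')\big)\leq\sum_{k\in T}\dim X(A_k\cap S)-\sum_{a=1}^L\dim X(S_a),
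\]
which is \eqref{ch1}.

Evaluating $v_{a-1}$ and $v_{a+1}$ at $S_a$ gives $\phi_a-\phi_{a+1}\leq\dim S_a\leq\phi_{a-1}-\phi_a$. Also $\phi_0=Lu_T(S)$, all $\phi_a\geq0$, and $\phi_{L+1}=0$. The upper bounds on $\dim S_a$ telescope to the first part of \eqref{ch2}. The lower bounds give
\[
L\sum_{a=1}^Lu_T(S_a)=\sum_{a=1}^L(\phi_a+a\dim S_a)\geq2\sum_{a=1}^L\phi_a\geq2\sum_{a=1}^sv_a(S),
\]
which is the second part.
\end{proof}

\begin{theorem}\label{T:limit}
For fixed $N$ and $\frac N2\leq M\leq N$,
\[
\lim_{K\to\infty}R_L^*(M)=\sum_{i=1}^N\Big(1-\frac MN\Big)^i .
\]
\end{theorem}
\begin{proof}
Write $f_j(\theta)=\theta+\dots+\theta^j$. In \eqref{yma} we have $R_s\leq f_N(s/K)$, so the choice $s=\lceil K(1-M/N)\rceil$ gives the upper bound. For the lower bound, fix $0<\theta<\frac12$ and let $K$ be large.

\emph{A random demand.} Put $L_j=\lfloor K^{(j-1)/(N-1)}\rfloor$, so that $1=L_1<\dots<L_N=K$. Start with $T_N=[K]$ and $J_N=[N]$. For $j=N-1,\dots,1$, choose a uniformly random $L_j$-subset $T_j$ of $T_{j+1}$. Independently, choose a uniformly random $n\in J_{j+1}$ and put $J_j=J_{j+1}\setminus\{n\}$. The users in $T_{j+1}\setminus T_j$ request $W_n$. Finally, the user in $T_1$ requests the file in $J_1$. The resulting demand $d$ lies in $\D$.

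\emph{Claim.} For $j\in[N]$ there are numbers $\alpha_j,\beta_j\geq0$, depending only on $K$, $N$ and $\theta$, with the following two properties. First, given the choices down to $(T_j,J_j)$, every subspace $S\subseteq\bigoplus_{n\in J_j}V_n$ satisfies
\begin{equation}\label{claim}
\mathbb E\dim X_d(S)\geq\alpha_j\,u_{T_j}(S)-\beta_j\dim S .
\end{equation}
Second, as $K\to\infty$,
\begin{equation}\label{lims}
j\alpha_j\to f_j'(\theta),\qquad j\beta_j\to\theta f_j'(\theta)-f_j(\theta).
\end{equation}

For $j=1$, equation \eqref{splitX} shows that $\alpha_1=1$ and $\beta_1=0$ will do. Assume the claim for $j$, and let $S\subseteq\bigoplus_{n\in J_{j+1}}V_n$. Abbreviate
\[
T=T_{j+1},\quad L=L_{j+1},\quad u=u_T,\quad\eta=L_j/L,\quad s=\lfloor\theta L\rfloor .
\]
Condition on the removed file $n$, and put $S'=S\cap\ker\pi_n$. By \eqref{splitX}, every $k\in T$ satisfies
\[
\dim X_d(S)\geq\mathbf 1\{k\notin T_j\}\dim\pi_n(A_k\cap S)+\dim X_d(A_k\cap S').
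\]
Let $(S_a)$ be the chain of Lemma \ref{L:chain} for $T$ and $S'$. It does not depend on $T_j$, so $\mathbb E\,u_{T_j}(S_a)=u(S_a)$. Averaging over $k\in T$ gives
\begin{align*}
\mathbb E[\dim X_d(S)\mid n]&\overset{(a)}{\geq}(1-\eta)\big(u(S)-u(S')\big)+\frac1L\sum_{a=1}^L\big(\alpha_ju(S_a)-\beta_j\dim S_a\big)\\
&\overset{(b)}{\geq}(1-\eta)u(S)-(1-\eta-\gamma)u(S')-\frac{\alpha_js(s+1)}{L^2}\dim S',
\end{align*}
where $\gamma=2\alpha_js/L-\beta_j$. Step $(a)$ uses \eqref{ch1} and \eqref{claim}, and step $(b)$ uses \eqref{ch2}.

Since $f_{j+1}=\theta+\theta f_j$, the limits \eqref{lims} give
\[
\gamma\to\frac{f_{j+1}'(\theta)-1}{j}=\frac1j\sum_{i=2}^{j+1}i\theta^{i-1}.
\]
This limit lies in $(0,1)$ because $0<\theta<\frac12$. As $\eta\to0$, we have $0\leq\gamma\leq1-\eta$ for large $K$.

Every subspace $P\subseteq S$ satisfies $\dim P\leq\sum_{n\in J_{j+1}}\dim\pi_n(P)$. Hence the mean of $\dim(P\cap\ker\pi_n)$ over $n$ is at most $\frac j{j+1}\dim P$. We apply this to $S$ and to each $A_k\cap S$, and obtain \eqref{claim} for $j+1$ with
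\[
\alpha_{j+1}=\frac{1-\eta+j\gamma}{j+1},\qquad\beta_{j+1}=\frac{j\alpha_js(s+1)}{(j+1)L^2}.
\]
These numbers satisfy \eqref{lims}, since $\theta f_{j+1}'-f_{j+1}=\theta^2f_j'$. The claim is proved.

Now take $j=N$ and $S=V$ in \eqref{claim}. This gives $R\geq\alpha_N(N-M)-N\beta_N$, and therefore
\[
\liminf_{K\to\infty}R_L^*(M)\geq f_N(\theta)+f_N'(\theta)\Big(1-\frac MN-\theta\Big).
\]
Letting $\theta\to1-M/N$ within $(0,\frac12)$ completes the proof.
\end{proof}

For two files we can also exchange the roles of caches and broadcasts. This gives the limit for every cache size.

\begin{theorem}\label{T:twolimit}
For $N=2$,
\[
\lim_{K\to\infty}R_L^*(M)=\begin{cases}3-\sqrt{1+4M},&0\leq M\leq\frac34,\\[2pt]\frac74-M,&\frac34\leq M\leq1,\\[2pt]\frac14(2-M)(4-M),&1\leq M\leq2.\end{cases}
\]
\end{theorem}
\begin{proof}
For $M\geq\frac34$ this follows from Theorem \ref{T:two}. Otherwise write $M=\tau+\tau^2$ with $0\leq\tau\leq\frac12$. We must show that the limit is $2-2\tau$. The scheme \eqref{tc} with $t=\lfloor\tau K\rfloor$ gives the upper bound.

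For the lower bound we may assume that $K$ is even, by discarding a user if necessary. Consider the demands in which each file is requested by $K/2$ users. By symmetry, $\kappa=\dim\ker X_d$ and $\alpha=\dim(\ker X_d\cap V_n)$ are the same for all these demands and for $n=1,2$. Hence $\alpha\leq\kappa/2$, and also $\kappa\geq2-R$.

Let $L=\frac K2+1$. For $k\in[L]$, let $d^k$ be the demand in which exactly the users $U_k,U_{L+1},\dots,U_K$ request $W_1$. Put $B_k=\ker X_{d^k}\cap V_1$. The map $Z_k$ is injective on $B_k$. For $j\in[L]\setminus\{k\}$, equation \eqref{splitZ} with $S=\ker X_{d^k}$ gives $M\geq\kappa-\alpha+\dim Z_j(B_k)$. Apply Lemma \ref{L:turan} with $E=V_1$, $G_j=Z_j$ and $s=\lfloor\tau(L-1)\rfloor$. We get
\[
\binom L2M+\binom{s+1}2\geq sL\alpha+\binom L2(\kappa-\alpha)\geq\Big(sL+\binom L2\Big)\Big(1-\frac R2\Big),
\]
where the last step uses $sL\leq\binom L2$, $\alpha\leq\kappa/2$ and $\kappa\geq2-R$. Divide by $\binom L2$ and let $K\to\infty$. Every limit point $R$ of $R_L^*(M)$ then satisfies $\tau+2\tau^2\geq(1+2\tau)(1-R/2)$, that is, $R\geq2-2\tau$.
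\end{proof}

\section{Conclusions}

For arbitrary schemes, we extended the exact tradeoff of \cite{VRJ} to $M\geq\frac NK(K-N)$ when $2N\leq K+1$, and to the point $M=\frac NK(K-2)$ when $2N>K+1$. For linear schemes, the tradeoff is now known for all $N\leq K$ whenever $M\geq\frac NK(K-2)$. With two files it is known for $M\geq\frac34$. In the limit of many users, linear schemes cannot improve on uncoded placement when $M\geq\frac N2$. Theorem \ref{T:twolimit} shows that this threshold is sharp for $N=2$.

Two questions remain open. We have not removed linearity from Theorems \ref{T:Ilin} and \ref{T:two}--\ref{T:twolimit}. For two files, Lemma \ref{L:shannon} shows that doing so would require non-Shannon inequalities. We also do not know whether, in Case II with $N\geq3$ and finite $K$, the scheme \eqref{yma} is exactly optimal among linear schemes for all $M\geq\frac N2$.

\end{document}
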